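\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A Gindikin-Wallach theorem for ground states]{A Gindikin-Wallach theorem for the ground states of operators of Calogero-Sutherland type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squared ground state of the Calogero model with coupling $\kappa$ defines an invariant measure on the real, complex or quaternionic Hermitian $N\times N$ matrices. We prove that its Fourier transform is positive for all $N$ if and only if $d/(2\kappa)$ is an integer, where $d=1,2,4$. For fixed $N$ there is, in addition, an interval of such couplings. The proof gives the Fourier transforms of the corresponding powers of the discriminant explicitly. It rests on an extension of the Dumitriu-Edelman model to staircase matrices, derived from the Toda flows.
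\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Much is known about the eigenfunctions of a Calogero-Sutherland operator at a fixed coupling, including the explicit series of Halln\"as and Langmann \cite{HL}. Far less is known about the relation between two couplings. It is conjectured that Jack polynomials with coupling $\theta$ expand with non-negative coefficients in those with coupling $\kappa$ whenever $\theta/\kappa$ is an integer \cite{AH}. This contains the Jack limit of a conjecture of Haglund; see \cite{AHW,Yoo}. The examples explained by group theory come from the inclusions $\mathbb{R}\subset\mathbb{C}\subset\mathbb{H}$, and have ratio $2$ or $4$.

In this paper we prove, for every integer ratio and every particle number, the scaling limit of this positivity statement for the ground state and for a one-parameter family of excited states. We do so for the three couplings $\theta=\frac12,1,2$. The result is a theorem of classical harmonic analysis. For example, on real symmetric matrices with eigenvalues $w_j$ the functions
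\[
\prod_{i<j}|w_i-w_j|^{-s},\qquad s=0,\ \tfrac12,\ \tfrac23,\ \tfrac34,\ \ldots,
\]
have a positive Fourier transform in every matrix size, and no other exponent $s<1$ has this property. We do not prove the conjecture itself; what remains open is stated in Section~\ref{sec5}.

\subsection{Calogero-Sutherland type models and matrix spaces}
For $\kappa>0$ the Calogero operator
\[
\sum_{j=1}^N\Big(-\partial_{w_j}^2+\tfrac14w_j^2\Big)+2\kappa(\kappa-1)\sum_{i<j}\frac1{(w_i-w_j)^2}
\]
has the ground state $\Psi_0=e^{-\sum w_j^2/4}|\Delta(w)|^\kappa$, where $\Delta(w)=\prod_{i<j}(w_i-w_j)$. Let $\F=\mathbb{R},\mathbb{C}$ or $\mathbb{H}$, and put
\[
d=\dim_{\mathbb R}\F,\qquad \theta=d/2 .
\]
Let $V$ be the space of Hermitian $N\times N$ matrices over $\F$, $N\geq2$, and let $K$ be the unitary group of $\F^N$. The radial part of Lebesgue measure on $V$ is $|\Delta(w)|^{d}dw$. Hence
\[
\Omega_\kappa=|\Delta(Y)|^{2\kappa-d}\,dY
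\]
is the $K$-invariant measure with radial part $|\Delta(w)|^{2\kappa}dw$. We call a tempered distribution \emph{positive definite} if its Fourier transform is a non-negative measure.

We also need the functions
\begin{equation}\label{phi}
\varphi_s(w)=\mathbb{E}\,e^{is(u_1w_1+\cdots+u_Nw_N)},\qquad s\in\mathbb{R},
\end{equation}
where $u$ has the Dirichlet distribution with all parameters equal to $\kappa$. These are the generalised Bessel functions $\mathcal{J}_\kappa(a;iw)$, that is, the reduced scattering eigenfunctions of the Calogero operator without the harmonic term, for $a=(s,0,\ldots,0)$. We regard them as invariant functions on $V$. Note that $\varphi_0=1$.

\subsection{Results}
The relevant couplings form the set
\[
\mathcal{W}_N=\Big(0,\frac{\theta}{N-1}\Big]\cup\Big\{\frac{\theta}{N-2},\ldots,\frac\theta2,\theta\Big\},
\]
whose second part is empty for $N=2$. Thus the ratio $\theta/\kappa$ lies in a Gindikin-Wallach set.

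\begin{theorem}\label{thm1}
If $\kappa\in\mathcal{W}_N$, then $\varphi_s\Omega_\kappa$ is positive definite for all $s\in\mathbb{R}$. In particular, $\Omega_\kappa$ is positive definite. The Fourier transforms are given explicitly by \eqref{FT}.
\end{theorem}

\begin{theorem}\label{thm2}
\textup{(a)} The measure $\Omega_\kappa$ is positive definite for every $N$ if and only if $\theta/\kappa$ is an integer.

\textup{(b)} Fix $N$, and suppose that $\varphi_s\Omega_\kappa$ is positive definite for all $s$. If $\F=\mathbb{R}$ or $N\leq4$, then $\kappa\in\mathcal{W}_N$. For $\F=\mathbb{C},\mathbb{H}$ the same holds, with the possible exception of finitely many rational $\kappa$.
\end{theorem}

To see the connection with the conjecture, recall that the coefficient of the Jack polynomial $P^\kappa_\lambda$ in $P_\nu^\theta$ is a positive multiple of the torus integral of $P^\theta_\nu\overline{P^\kappa_\lambda}|\Delta|^{2\kappa}$. For large partitions this integral is replaced by
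\[
\int \mathcal{J}_\theta(\nu;iw)\,\mathcal{J}_\kappa(a;-iw)\,|\Delta(w)|^{2\kappa}dw .
\]
Since $\mathcal{J}_\theta$ is an orbital integral for $K$, this is the Fourier transform of $\mathcal{J}_\kappa(a;iY)\Omega_\kappa$. It is also, formally, the kernel of the Sonine formula which expresses $\mathcal{J}_\theta$ in terms of $\mathcal{J}_\kappa$. Theorem~\ref{thm1} gives its positivity for all $\nu$ and all $a$ with $N-1$ equal entries. This interpretation is not used in the proofs.

\subsection{Construction method}
Dumitriu and Edelman \cite{DE} realised the density $\Psi_0^2$ as the eigenvalue density of a tridiagonal matrix. Its off-diagonal entries behave like Gaussian vectors of dimensions $2\kappa(N-1),\ldots,4\kappa,2\kappa$. An $\F$-valued entry of `dimension' $x$ has the weight $|B|^{x-d}$. The Fourier transform of this weight is $|X|^{-x}$, a positive measure as long as $x<d$. This accounts for the interval in $\mathcal{W}_N$. It fails for the isolated points, where the largest dimensions exceed $d$.

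Our main step is to show that the tridiagonal pattern can be replaced by any block staircase pattern. The dimensions of the entries need only form a flow on the associated graph, with one source and with absorption $2\kappa$ at every other vertex. The dimensions of the outermost entries may be negative. The model is then no longer a probability measure, but its Fourier transform remains positive. When $\theta/\kappa$ is an integer, this freedom allows us to keep all these dimensions below $d$.

\subsection{Special cases}
For $\kappa=\theta$ the measure $\Omega_\kappa$ is Lebesgue measure. For $(\F,\kappa)=(\mathbb{C},\frac12)$, $(\mathbb{H},1)$ and $(\mathbb{H},\frac12)$ it is the $K$-average of Lebesgue measure on the Hermitian matrices over a subfield, and positivity is clear. The remaining isolated points, which include all $\kappa<\frac12$, have no such explanation.

\subsection{Related previous work}
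Theorems~\ref{thm1} and \ref{thm2} are an analogue, for the discriminant, of Gindikin's theorem on powers of the determinant; see \cite[Chapter~VII]{FK}. The Fourier analysis of powers of determinants on matrix spaces, which we use in an elementary form, goes back to Stein \cite{St}. Sonine formulas in Dunkl theory were studied by R\"osler and Voit \cite{RV}, who found an obstruction of Gindikin type for the root system $B_N$. On the polynomial side, Yoo \cite{Yoo} treated special shapes, and Anshelevich and Huang \cite{AH} proved the case $(\theta,\kappa)=(1,\frac12)$ and found a Gindikin set for hook shapes. Torus integrals of Macdonald polynomials for the ratio $2$ were evaluated by Rains and Vazirani \cite{RaV}.

Block tridiagonal ensembles with determinantal weights were studied by Rider and Valk\'o \cite{RiV}. That Toda flows preserve staircase patterns is classical; see, e.g., \cite{DP}. The recursion \eqref{loop} below is the familiar loop equation of the Gaussian $\beta$-ensemble \cite{Jo}. What we add is the balance condition of Proposition~\ref{prop2}, its solution in Section~\ref{sec31}, and the resulting classification.

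\subsection{Plan of the paper}
Section~\ref{sec2} contains the identities for staircase matrices. We prove Theorem~\ref{thm1} in Section~\ref{sec3} and Theorem~\ref{thm2} in Section~\ref{sec4}. Section~\ref{sec5} contains some remarks.

\subsection{Notation}
We write $\tr$ for the real part of the trace of a matrix. The inner product on $V$ is $\tr XY$, and $\gamma(Y)=e^{-\tr Y^2/2}$. All Fourier transforms are normalised so that the corresponding Gaussian is fixed. The $K$-average of a distribution $T$ is $T^\natural$, and $\doteq$ means equality up to a positive constant. For a square matrix $B$ over $\F$, $|B|$ is the product of its singular values. We put
\[
p_n=\tr Y^n,\qquad q_n=(Y^n)_{11},
\]
so that $p_0=N$ and $q_0=1$.

\section{Identities}\label{sec2}

\subsection{Entries of arbitrary dimension}
We say that a tempered distribution $\sigma$ on $\F^{m\times m}$ has \emph{degree} $x\in\mathbb{R}$ if
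\[
\langle\sigma,f(g\,\cdot\,h)\rangle=(|g||h|)^{-x}\langle\sigma,f\rangle
\quad\text{for all invertible } g,h,
\]
and if its value on the Gaussian $e^{-\tr B^*B}$ is positive. Lebesgue measure has degree $dm$. The Fourier transform of a distribution of degree $x$ has degree $dm-x$.

The function $|B|^{-x}$ is locally integrable for $x<d$, since the singular values $s_j$ have the Jacobian $|\Delta(s^2)|^d\prod s_j^{d-1}$. We thus have two families of examples:
\begin{enumerate}
\item[(i)] for $x>d(m-1)$, the measure $|B|^{x-dm}dB$ has degree $x$;
\item[(ii)] for $x<d$, the inverse Fourier transform of $|X|^{-x}dX$ has degree $x$, and it is positive definite.
\end{enumerate}

\begin{lemma}\label{lem1}
For each polynomial $P$ on $\F^{m\times m}$ there is a polynomial $L_x(P)$ in $x$ such that, for every $\sigma$ of degree $x$,
\[
\langle\sigma,Pe^{-\tr B^*B}\rangle=L_x(P)\,\langle\sigma,e^{-\tr B^*B}\rangle .
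\]
\end{lemma}

\begin{proof}
We may average $P$ over left multiplication by unitary matrices. By the first fundamental theorem of invariant theory, the average is a polynomial $Q(B^*B)$. For positive definite $T$, the definition with $h=T^{1/2}$ gives
\[
\langle\sigma,e^{-\tr TB^*B}\rangle=|T|^{-x/2}\langle\sigma,e^{-\tr B^*B}\rangle .
\]
Apply $Q(-\partial_T)$ at $T=1$.
\end{proof}

\subsection{The Toda identity}\label{sec22}
Divide $\{1,\ldots,N\}$ into consecutive blocks, labelled $a=1,2,\ldots$, of sizes $m_a$. In this subsection $Y_{ba}$ denotes a block of $Y$. A \emph{staircase} is a set $\Gamma$ of pairs $a<b$, called edges, such that
\[
(a,b)\in\Gamma,\quad a\leq a'<b'\leq b\quad\Longrightarrow\quad(a',b')\in\Gamma .
\]
An edge $(a,b)$ is a \emph{corner} if neither $(a-1,b)$ nor $(a,b+1)$ is an edge. We mark some corners with $m_a=m_b$, and give each marked corner a real number $x_{ab}$.

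The space $V$ is the orthogonal sum of its diagonal blocks and its blocks $Y_{ba}$ with $a<b$. Let $\sigma$ be the tensor product of
\begin{itemize}
\item Lebesgue measure on the diagonal blocks and on the unmarked edges;
\item a distribution of degree $x_{ab}$ on each marked corner;
\item the delta function at $0$ on each non-edge.
\end{itemize}
It lives on the subspace $V_\Gamma$ on which the non-edge blocks vanish. For polynomials $F$ we put
\[
L(F)=\langle\sigma,F\gamma\rangle/\langle\sigma,\gamma\rangle .
\]

If $a$ and $b$ are joined by an edge, in either order, let $y(a,b)$ be the number attached to that edge if it is marked, and $y(a,b)=dm_a$ otherwise. If they are not joined, let $y(a,b)=0$. The \emph{absorption} at block $b$ is
\begin{equation}\label{cb}
c_b=\sum_{a<b}y(a,b)-\sum_{a>b}y(a,b).
\end{equation}
Since $m_by(a,b)=m_ay(b,a)$, we have $\sum_bm_bc_b=0$.

For $Z\in V$, let $Z_-$, $Z_0$, $Z_+$ be its strictly lower, diagonal and strictly upper block parts, and let $\pi(Z)=Z_--Z_+$. This matrix lies in the Lie algebra $\mathfrak{k}$ of $K$. Fix $n\geq1$ and put $G=Y^n$. The corresponding Toda vector field on $V$ is
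\begin{equation}\label{xi}
\xi(Y)=[Y,\pi(G)]=[U,Y],\qquad U=G_0+2G_+ .
\end{equation}
The two expressions agree because $G=\pi(G)+U$ commutes with $Y$.

\begin{prop}\label{prop1}
For every polynomial $F$ and all real $x_{ab}$,
\begin{equation}\label{ward}
L\Big(\xi F+F\sum_bc_b\tr G_{bb}\Big)=0 .
\end{equation}
\end{prop}

\begin{proof}
For $a<b$ put $D_{ab}=d(m_a\tr G_{bb}-m_b\tr G_{aa})$. This is the trace of the real linear map $A\mapsto G_{bb}A-AG_{aa}$ on $\F^{m_b\times m_a}$.

We first compute the divergence of $\xi$ on $V$. Its derivative is
\[
\delta\mapsto[\delta,\pi(G)]+[Y,\pi(G'\delta)],
\]
where $G'$ is the derivative of $Y\mapsto Y^n$. The first term is a skew map, so it has trace zero. By cyclicity, the second has the same trace as the map $A\mapsto\pi(G'[Y,A])=\pi([G,A])$ on $\mathfrak{k}$. The diagonal blocks of $\mathfrak{k}$ contribute nothing to this trace, and the block $(b,a)$ contributes $D_{ab}$. Hence $\dv_V\xi=\sum_{a<b}D_{ab}$.

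Next, for $a<b$ the second expression in \eqref{xi} gives
\begin{equation}\label{block}
\xi(Y)_{ba}=\sum_{b'\geq b}U_{bb'}Y_{b'a}-\sum_{a'\leq a}Y_{ba'}U_{a'a}.
\end{equation}
If $(a,b)$ is a non-edge, then so are all the pairs $(a,b')$ and $(a',b)$ which occur here. Thus $\xi$ is tangent to $V_\Gamma$. Moreover, at a point of $V_\Gamma$ the derivative of $\xi$ acts on $V/V_\Gamma$ by the right-hand side of \eqref{block}, with $U$ held fixed. This map is triangular with respect to $b-a$, so its trace is the sum of the $D_{ab}$ over the non-edges. It follows that
\[
\dv_{V_\Gamma}\xi=\sum_{(a,b)\in\Gamma}D_{ab}.
\]

At a corner, \eqref{block} reduces on $V_\Gamma$ to $\xi(Y)_{ba}=G_{bb}Y_{ba}-Y_{ba}G_{aa}$. For a marked corner this gives
\[
\xi|Y_{ba}|^2=2(\tr G_{bb}-\tr G_{aa})|Y_{ba}|^2 .
\]
Suppose now that all $x_{ab}$ are large, and use example (i). Then $\sigma$ has the $C^1$ density $\rho=\prod|Y_{ba}|^{x_{ab}-dm_a}$ on $V_\Gamma$, the product being over the marked corners. We obtain
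\[
\dv_{V_\Gamma}(\rho\xi)=\rho\Big(\sum_{\text{unmarked}}D_{ab}+\sum_{\text{marked}}x_{ab}(\tr G_{bb}-\tr G_{aa})\Big)=\rho\sum_bc_b\tr G_{bb}.
\]
Since $\xi$ preserves the spectrum, $\xi\gamma=0$, and \eqref{ward} follows by integration by parts. By Lemma~\ref{lem1}, the left-hand side of \eqref{ward} is a polynomial in the $x_{ab}$ and does not otherwise depend on the distributions chosen. It therefore vanishes for all $x_{ab}$.
\end{proof}

\subsection{Balanced staircases}
We call the data above \emph{$\kappa$-balanced} if $m_1=1$ and $c_b=2\kappa$ for all $b\geq2$.

The basic example is tridiagonal. All blocks have size one, the edges are the pairs $(j,j+1)$, and all of them are marked, with
\begin{equation}\label{tri}
x_{j,j+1}=2\kappa(N-j).
\end{equation}
With the distributions (i), the normalised measure $\gamma\sigma$ has independent entries. The $Y_{jj}$ are standard normal, and $|Y_{j+1,j}|^2$ is Gamma distributed with parameter $\kappa(N-j)$. Conjugation by a diagonal unitary matrix makes the off-diagonal entries positive. The theorem of Dumitriu and Edelman \cite{DE} states that the eigenvalues $w_j$ of this matrix have density proportional to $\Psi_0^2$, and that
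\begin{equation}\label{DE}
q_n=\sum_ju_jw_j^n ,
\end{equation}
with $u$ independent of $w$ and distributed as in \eqref{phi}. Every balanced staircase behaves in the same way.

\begin{prop}\label{prop2}
If the data are $\kappa$-balanced, then for all $s\in\mathbb{R}$
\[
(e^{isY_{11}}\sigma)^\natural\doteq\varphi_s\Omega_\kappa .
\]
\end{prop}

\begin{proof}
We show that the value of $L$ on any polynomial in the $p_n$ and $q_n$ is determined by $N$ and $\kappa$.

Balance gives $c_1=-2\kappa(N-1)$, so that
\[
\sum_bc_b\tr G_{bb}=2\kappa(p_n-Nq_n).
\]
We also have $\xi p_j=0$ and, since $m_1=1$,
\[
\xi q_j=[Y^j,\pi(Y^n)]_{11}=2(q_{j+n}-q_jq_n).
\]
Let $h$ be a polynomial in $p_1,p_2,\ldots$, regarded as independent symbols. For $F=q_{j_1}\cdots q_{j_r}h$, Proposition~\ref{prop1} becomes
\begin{equation}\label{qrec}
(r+\kappa N)L(q_nF)=\kappa L(p_nF)+\sum_{t=1}^rL\Big(h\,q_{j_t+n}\prod_{v\neq t}q_{j_v}\Big).
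\end{equation}
This lowers the number of factors $q$. It thus suffices to determine $L(h)$. The cases $r=0,1$ of \eqref{qrec} give
\begin{equation}\label{q12}
L(q_nh)=\frac{L(p_nh)}N,\qquad L(q_nq_jh)=\frac{L\big((p_{n+j}+\kappa p_np_j)h\big)}{N(1+\kappa N)},
\end{equation}
and these formulae also hold if $n$ or $j$ is zero.

The entry $Y_{11}=q_1$ carries Lebesgue measure. Hence $L(q_1F)=L(\partial F)$, where $\partial=\partial/\partial Y_{11}$. We have
\[
\partial p_n=nq_{n-1},\qquad\partial q_n=\sum_{i+j=n-1}q_iq_j .
\]
Write $h_l=\partial h/\partial p_l$. Taking $F=q_nh$ and $F=p_nh$, and using \eqref{q12}, we get
\begin{align*}
L\big((p_{n+1}+\kappa p_1p_n)h\big)&=L\Big(\Big(np_{n-1}+\kappa\sum_{i+j=n-1}p_ip_j\Big)h\\
&\qquad\quad+\sum_ll\,(p_{n+l-1}+\kappa p_np_{l-1})h_l\Big),\\
L(p_1p_nh)&=L\Big(np_{n-1}h+\sum_ll\,p_np_{l-1}h_l\Big).
\end{align*}
Subtracting $\kappa$ times the second equation from the first yields, for $n\geq0$,
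\begin{equation}\label{loop}
L(p_{n+1}h)=L\Big(\Big((1-\kappa)np_{n-1}+\kappa\sum_{i+j=n-1}p_ip_j\Big)h+\sum_ll\,p_{n+l-1}h_l\Big).
\end{equation}
This lowers the degree in $Y$ by two. Together with $L(1)=1$ it determines $L(h)$.

The values of $L$ on polynomials in the $p_n$ and $q_n$ are therefore those of the tridiagonal example. We expand $e^{isq_1}$ in powers of $s$, which is allowed because $q_1$ is a Gaussian coordinate. By \eqref{DE},
\[
\langle e^{isY_{11}}\sigma,h\gamma\rangle=C\int h\,\varphi_s\Psi_0^2\,dw
\]
with $C>0$ independent of $h$ and $s$. Polynomials times $\gamma$ are dense in the Schwartz space of $V$, and every $K$-invariant polynomial is a polynomial in the $p_n$. An invariant tempered distribution is thus determined by its values on the functions $h\gamma$, and the statement follows.
\end{proof}

\section{Fourier transforms of ground states}\label{sec3}

\subsection{Construction of a balanced staircase}\label{sec31}
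If $\kappa<\theta/(N-1)$, then all the numbers \eqref{tri} are smaller than $d$, and we use the tridiagonal staircase.

The other points of $\mathcal{W}_N$ are $\kappa=\theta/k$ with $1\leq k\leq N-1$. For these $2\kappa k=d$. Write
\[
N=km+r,\qquad m\geq1,\quad1\leq r\leq k .
\]
We take $r$ blocks $S_a$ of size $1$ and $k$ blocks $T_a$ of size $m$, in the order
\[
S_1,T_1,S_2,T_2,\ldots,S_r,T_r,\ T_{r+1},\ldots,T_k .
\]
The edges are listed in Table~\ref{table1}. Among the first $2r$ blocks they join all pairs at distance one or two. From $T_r$ onwards they join consecutive blocks. This is a staircase, and each marked edge is a corner between blocks of equal size.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
edge & range & degree $x$\\
\hline
$S_aT_a$ & $1\leq a\leq r$ & unmarked\\
$T_aS_{a+1}$ & $1\leq a<r$ & unmarked\\
$S_aS_{a+1}$ & $1\leq a<r$ & $2\kappa(r-a)$\\
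$T_aT_{a+1}$ & $1\leq a<r$ & $-2\kappa a$\\
$T_aT_{a+1}$ & $r\leq a<k$ & $d-2\kappa a$\\
\hline
\end{tabular}
\medskip
\caption{The staircase for $\kappa=\theta/k$ and $N=km+r$.}\label{table1}
\end{center}
\end{table}

\begin{lemma}\label{lem2}
These data are $\kappa$-balanced, and all the degrees are smaller than $d$.
\end{lemma}

\begin{proof}
The largest possible degree is $2\kappa(k-1)<d$. We now evaluate the two sums in \eqref{cb}.

At $S_a$, $2\leq a\leq r$, they are $dm+2\kappa(r-a+1)$ and $dm+2\kappa(r-a)$.

At $T_a$, $1\leq a\leq k$, they are $d-2\kappa(a-1)$ and $d-2\kappa a$. Indeed, in the first sum the term $d$ comes from $S_a$ if $a\leq r$, and is part of the degree of $T_{a-1}T_a$ if $a>r$. In the second sum it comes from $S_{a+1}$ if $a<r$, and is part of the degree of $T_aT_{a+1}$ if $r\leq a<k$. For $a=k$ the second sum is empty, in agreement with $d-2\kappa k=0$.

In each case the difference is $2\kappa$.
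\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
In both cases of Section~\ref{sec31} all degrees are smaller than $d$, so we can use the distributions (ii) on the marked corners. The Fourier transform of $\sigma$ is then, up to a positive constant, the non-negative measure
\begin{equation}\label{tau}
\tau=\prod_{\text{marked}}|X_{ba}|^{-x_{ab}}\,dX
\end{equation}
on the subspace of $V$ where the diagonal blocks and the unmarked edge blocks vanish. Multiplication by $e^{isY_{11}}$ translates the Fourier transform by $sE_{11}$, where $E_{11}$ is the matrix unit. The Fourier transform commutes with $K$. Proposition~\ref{prop2} and Lemma~\ref{lem2} now give
\begin{equation}\label{FT}
\widehat{\varphi_s\Omega_\kappa}\doteq(\delta_{sE_{11}}*\tau)^\natural\geq0 .
\end{equation}
This proves the theorem. \qed

\subsection{Some consequences}
As an example, take $N=4$ and $k=2$. The Fourier transform of $|\Delta|^{-d/2}$ is the $K$-average of the measure $|z_1|^{-d/2}|z_3|^{d/2}dz_1dz_2dz_3$ on the matrices
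\[
X=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad Z=\begin{pmatrix}z_1&z_2\\0&z_3\end{pmatrix}.
\]

Convolving \eqref{FT} with $\gamma$ gives a statement about the ground state itself.

\begin{cor}
If $\kappa\in\mathcal{W}_N$, then for all $X\in V$
\[
\int_{\mathbb{R}^N}\Big(\int_Ke^{i\tr(Xg\,\mathrm{diag}(w)g^*)}dg\Big)\Psi_0(w)^2\,dw>0 .
\]
\end{cor}

By homogeneity of $\Omega_\kappa$, this inequality for all $X$ is in turn equivalent to positive definiteness of $\Omega_\kappa$. At the isolated points the Fourier transform has a lacuna.

\begin{cor}
Let $\kappa=\theta/k$, $1\leq k\leq N-1$. The support of $\widehat{\Omega}_\kappa$ consists of the $K$-conjugates of the matrices with $k$ vanishing diagonal blocks, $r$ of size $m+1$ and $k-r$ of size $m$. Every matrix in the support satisfies $\lambda_{\max}\leq(k-1)|\lambda_{\min}|$.
\end{cor}

\begin{proof}
By \eqref{tau}, the support of $\tau$ consists of the matrices which vanish on the diagonal blocks $S_a\cup T_a$ ($a\leq r$) and $T_a$ ($a>r$), and whose block from $T_a$ to $S_{a+1}$ vanishes for $a<r$. The last condition can always be met by a block diagonal unitary conjugation: for $a=1,\ldots,r-1$ in turn, choose $T_{a+1}$ to be a hyperplane containing the image of $T_a$.

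The inequality is Hoffman's bound. The matrix $X+|\lambda_{\min}|$ is positive semi-definite, so its norm is at most the sum of the norms of its $k$ diagonal blocks.
\end{proof}

\section{Necessary conditions}\label{sec4}

\subsection{Polynomial tests}
\begin{lemma}\label{lem3}
If $\Omega_\kappa$ is positive definite, then $\kappa\leq\theta$. If moreover $N\geq3$, then $\kappa\notin(\theta/2,\theta)$.
\end{lemma}

\begin{proof}
Use the tridiagonal staircase with the distributions (i). Then $\widehat\Omega_\kappa\doteq\widehat\sigma^{\,\natural}$. Let $\widehat L$ be the normalised Gaussian functional of $\widehat\sigma$. It is a product over the entries. The diagonal entries vanish, and each off-diagonal entry is invariant under multiplication by unit scalars. The numbers $e_{ij}=\widehat L(|X_{ij}|^2)$ equal half the degree, so
\[
e_{j,j+1}=\theta-\kappa(N-j),\qquad e_{ij}=\theta\quad(j>i+1).
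\]
Since $\tr X^3=6\sum_{i<j<l}\operatorname{Re}(X_{ij}X_{jl}X_{li})$ when the diagonal vanishes, we get
\begin{align*}
\widehat L(\tr X^2)&=2\sum_{i<j}e_{ij}=2\binom N2(\theta-\kappa),\\
\widehat L\big((\tr X^3)^2\big)&=\frac{36}d\sum_{i<j<l}e_{ij}e_{jl}e_{il}=18\binom N3(\theta-\kappa)(\theta-2\kappa).
\end{align*}
Both polynomials are invariant and non-negative, so both values must be non-negative.
\end{proof}

\subsection{Selberg integrals}
Put
\[
W_{\alpha,b}(w)=|\Delta(w)|^{2\kappa}\prod_{j=1}^N(1+iw_j)^{-\alpha}(1-iw_j)^{-b}.
\]
We use the Cauchy form of the Selberg integral \cite{FW}. For $\alpha>0$ and large real $b$,
\begin{equation}\label{sel}
\int_{\mathbb{R}^N}W_{\alpha,b}\,dw\doteq\prod_{j=0}^{N-1}\frac{\Gamma(\alpha+b-1-(N+j-1)\kappa)}{\Gamma(\alpha-j\kappa)\Gamma(b-j\kappa)}\doteq\prod_{j=0}^{N-1}\frac1{\Gamma(\alpha-j\kappa)}.
\end{equation}
If $v\in\F^N$ has density proportional to $e^{-|v|^2}$, then $\mathbb{E}\,e^{-iv^*Yv}=\prod_j(1+iw_j)^{-\theta}$. Thus, for positive integers $l$ and $l'$, the function
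\[
g(Y)=\prod_j(1+iw_j)^{-l\theta}(1-iw_j)^{-l'\theta}
\]
is positive definite on $V$. For $\epsilon>0$, $g\gamma^\epsilon$ is a Schwartz function with non-negative Fourier transform. Letting $\epsilon\to0$, we find that if $\varphi_{-s}\Omega_\kappa$ is positive definite and $b=l'\theta$ is large, then
\begin{equation}\label{ks}
I(s):=\int\varphi_{-s}W_{l\theta,b}\,dw\geq0 .
\end{equation}

\begin{lemma}\label{lem4}
If $N\geq4$ and $N-2<\theta/\kappa<N-1$, then $\Omega_\kappa$ is not positive definite.
\end{lemma}

\begin{proof}
Here $\kappa<\theta/2\leq1$. Take $\alpha=\theta$ in \eqref{sel}. The argument $\theta-(N-1)\kappa$ lies in $(-1,0)$, and all the others are positive. The integral is negative, contradicting \eqref{ks} for $s=0$ and $l=1$.
\end{proof}

\begin{lemma}\label{lem5}
Suppose that $\varphi_s\Omega_\kappa$ is positive definite for all $s$. If $l\geq1$ is an integer with $l\theta<(N-1)\kappa$, then $l\theta-j\kappa\in\{0,-1,-2,\ldots\}$ for some $0\leq j\leq N-2$.
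\end{lemma}

\begin{proof}
Suppose not, and put $\alpha=l\theta+\kappa$. By \eqref{sel}, the integral of $W_{\alpha,b}$ is non-zero. Let $\langle\cdot\rangle$ be the normalised average with this weight. By \eqref{phi} and the Dirichlet integral,
\[
\int_0^\infty s^{N\kappa-1}e^{-zs}\varphi_{-s}(w)\,ds=\Gamma(N\kappa)\prod_j(z+iw_j)^{-\kappa},\qquad z>0 .
\]
Differentiate at $z=1$. The numbers $M_n=\int_0^\infty s^{N\kappa-1+n}e^{-s}I(s)\,ds$ then satisfy
\[
M_0\neq0,\qquad M_1=\kappa\langle R_1\rangle M_0,\qquad M_2=\kappa\langle\kappa R_1^2+R_2\rangle M_0,
\]
where $R_n=\sum_jz_j^{-n}$ and $z_j=1+iw_j$.

Put $b'=\alpha+b-1-(N-1)\kappa$. We integrate by parts along the three vector fields
\[
\sum_j(2-z_j)\partial_{z_j},\qquad R_1\sum_j(2-z_j)\partial_{z_j},\qquad\sum_j(2z_j^{-1}-1)\partial_{z_j}.
\]
They are tangent to the hyperplanes $w_i=w_j$, and there are no boundary terms for large $b$. The results are
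\begin{gather*}
2\alpha\langle R_1\rangle=Nb',\qquad 2\alpha\langle R_1^2\rangle+2\langle R_2\rangle=(Nb'+1)\langle R_1\rangle,\\
2\kappa\langle R_1^2\rangle+2(1+\alpha-\kappa)\langle R_2\rangle=(\alpha+b)\langle R_1\rangle .
\end{gather*}
Adding $\kappa$ times the second equation to the third, we obtain
\[
\frac{M_1}{M_0}=\frac{N\kappa b'}{2\alpha},\qquad\frac{M_2}{M_1}=\frac{(N\kappa+1)(b'+1)}{2(\alpha+1)} .
\]
By \eqref{ks} and the Cauchy-Schwarz inequality, $M_1/M_0\leq M_2/M_1$. Letting $b\to\infty$ gives $N\kappa\leq\alpha$, that is, $(N-1)\kappa\leq l\theta$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
(a) If $\theta/\kappa$ is an integer, then $\kappa\in\mathcal{W}_N$ for all $N$, and Theorem~\ref{thm1} applies. Otherwise take $N=\lfloor\theta/\kappa\rfloor+2$. Positive definiteness then fails by Lemma~\ref{lem3} if $N\leq3$, and by Lemma~\ref{lem4} if $N\geq4$.

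(b) For $N\leq4$ the statement follows from Lemmas~\ref{lem3} and \ref{lem4}. In general we may assume that $\theta<(N-1)\kappa$, and $\kappa\leq\theta$ by Lemma~\ref{lem3}. Lemma~\ref{lem5} with $l=1$ gives $\kappa=(\theta+n)/j$ with integers $n\geq0$ and $1\leq j\leq N-2$. This leaves finitely many rational values.

Finally, let $\F=\mathbb{R}$, so that $\theta=\frac12$, and let $l$ be maximal with $l\theta<(N-1)\kappa$. Then $l\theta-j\kappa>-\frac12$ for all $j\leq N-2$. Lemma~\ref{lem5} therefore gives $l\theta=j\kappa$ for some such $j$. If $l=1$, then $\kappa=\theta/j$. If $l>1$, then $(l-1)\theta-j'\kappa>-1$ for all $j'\leq N-2$, so the lemma also gives $(l-1)\theta=j'\kappa$ for some such $j'$. Hence $\kappa=\theta/(j-j')$. In both cases $\kappa\in\mathcal{W}_N$. \qed

\section{Concluding remarks}\label{sec5}

\subsection{The exact set for fixed particle number}
Lemmas~\ref{lem3} and \ref{lem4} show that, for every $N$ and $\F$, the interval of positivity of $\Omega_\kappa$ ends exactly at $\theta/(N-1)$. For $N\geq5$ we have not shown that $\Omega_\kappa$ alone fails to be positive definite in every gap of $\mathcal{W}_N$. Nor have we removed the possible rational exceptions in Theorem~\ref{thm2}(b). We expect $\mathcal{W}_N$ to be the answer in both cases.

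\subsection{General eigenfunctions}
The Toda identity \eqref{ward} controls the spectral measure at one vector, the source of the flow. This is why we obtain $\mathcal{J}_\kappa(a;\cdot)$ only for vectors $a$ with $N-1$ equal entries. The case of general $a$, the case of couplings $\theta$ without an underlying field, and the conjectures of \cite{AH,AHW} for Jack polynomials are not settled by our results.

\begin{thebibliography}{99}
\bibitem{AHW} P.~Alexandersson, J.~Haglund and G.~Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, arXiv:1810.12763.
\bibitem{AH} M.~Anshelevich and Y.-C.~Huang, \emph{Gaussian ensembles, Jack extreme characters, and Jack positivity}, arXiv:2612.40890.
\bibitem{DP} F.~De Mari and M.~Pedroni, \emph{Toda flows and real Hessenberg manifolds}, J. Geom. Anal. \textbf{9} (1999).
\bibitem{DE} I.~Dumitriu and A.~Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.
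\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem{FW} P.~J.~Forrester and S.~O.~Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.
\bibitem{HL} M.~Halln\"as and E.~Langmann, \emph{A unified construction of generalised classical polynomials associated with operators of Calogero-Sutherland type}, arXiv:math-ph/0703090.
\bibitem{Jo} K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998), 151--204.
\bibitem{RaV} E.~M.~Rains and M.~Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007).
\bibitem{RiV} B.~Rider and B.~Valk\'o, \emph{Solvable families of random block tridiagonal matrices}, preprint, 2024.
\bibitem{RV} M.~R\"osler and M.~Voit, \emph{Sonine formulas and intertwining operators in Dunkl theory}, Int. Math. Res. Not. (2021).
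\bibitem{St} E.~M.~Stein, \emph{Analysis in matrix spaces and some new representations of $SL(N,\mathbb{C})$}, Ann. of Math. \textbf{86} (1967), 461--490.
\bibitem{Yoo} M.~Yoo, \emph{Schur coefficients of the integral form Macdonald polynomials}, Tokyo J. Math. \textbf{38} (2015).
\end{thebibliography}

\end{document}
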